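\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\FN}{\mathcal{F}_{N}}
\newcommand{\ba}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\co}{\operatorname{co}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Fan-extensions in arbitrary minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a $3$-connected matroid in a minor-closed class $\cM$.
Chun, Chun, Mayhew, and Van Zwam gave a finite test for whether all the $3$-connected members of $\cM$ that contain $N$ arise from $N$ by lengthening prescribed fans.
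They assume that $N$ is not a wheel or a whirl, and that $\cM$ satisfies a connectivity condition which holds for fragile matroids.
We remove both assumptions.
It is always enough to examine matroids with at most three more elements than $N$, and three cannot be replaced by two, even for graphic matroids.
Unless $N$ is $U_{2,4}$ or $M(K_4)$, a matroid with three extra elements needs examining only if those elements form a triad to be deleted or a triangle to be contracted.
\end{abstract}

\maketitle

\section{Introduction}

A $3$-connected matroid $N$ is a \emph{splitter} for a minor-closed class if no larger $3$-connected member of the class has an $N$-minor.
Seymour's Splitter Theorem \cite{Sey80} reduces this property to a finite check.
Some classes just miss having $N$ as a splitter: they have infinitely many $3$-connected members that contain $N$, but all of these are built by making certain fans of $N$ longer.
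Such matroids are called \emph{fan-extensions} of $N$; the definition is recalled in Section~\ref{sec:fans}.

This situation is common for fragile matroids.
Given a set $\mathcal{S}$ of matroids, a matroid is \emph{$\mathcal{S}$-fragile} if it has no element whose deletion and contraction both have a minor isomorphic to a member of $\mathcal{S}$.
Fragility severely restricts $2$-separations.
A connected matroid is \emph{$3$-connected up to series and parallel sets} if each of its $2$-separations has a side of rank one or corank one.
When the members of $\mathcal{S}$ are $3$-connected with at least four elements, every $\mathcal{S}$-fragile matroid with a minor in $\mathcal{S}$ has this property (see \cite{KL02,MWZ12}).
Chun, Chun, Mayhew, and Van Zwam took the property as a hypothesis and proved the following.

\begin{theorem}[{\cite[Theorem~6.10]{CCMZ}}]
\label{old}
Suppose that $\cM$ is a class of matroids closed under minors and isomorphism, that $N\in\cM$ is $3$-connected with at least four elements, and that $\FN$ is a family of pairwise disjoint fans of $N$.
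Suppose also that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N$ is not a wheel or a whirl, and
\item all members of $\cM$ having $N$ as a minor are $3$-connected up to series and parallel sets.
\end{enumerate}
If some $3$-connected member of $\cM$ has $N$ as a minor and is not a fan-extension of $N$ relative to $\FN$, then one with at most $|E(N)|+2$ elements does.
\end{theorem}

This result is applied in \cite{CCCMWZ} to classes of $\{F_7,F_7^*\}$-fragile and $\{U_{2,5},U_{3,5}\}$-fragile matroids.
Hypothesis (b) concerns infinitely many matroids, and it fails in familiar classes such as the graphic and the binary matroids.
We show that (a) and (b) can both be discarded, at the cost of exactly one element.

\begin{theorem}
\label{main}
Suppose that $\cM$ is a class of matroids closed under minors and isomorphism, that $N\in\cM$ is $3$-connected with at least four elements, and that $\FN$ is a family of pairwise disjoint fans of $N$.
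If some $3$-connected member of $\cM$ has $N$ as a minor and is not a fan-extension of $N$ relative to $\FN$, then there is such a member, $M$, with
\[
|E(M)|-|E(N)|\leq 3.
\]
Moreover, $M$ can be chosen so that one of the following holds:
\begin{enumerate}
\item $|E(M)|-|E(N)|\leq 2$;
\item $N$ is not a wheel or a whirl, $|\FN|\geq 2$, and $N$ is obtained from $M$ by deleting a triad or contracting a triangle; or
\item $N$ is isomorphic to $U_{2,4}$ or $M(K_4)$, and $|E(M)|-|E(N)|=3$.
\end{enumerate}
\end{theorem}

Hypothesis (a) excludes outcome (iii).
Hypothesis (b) excludes outcome (ii), since removing just two elements of the triad or triangle leaves a disconnected matroid.
Thus Theorem~\ref{main} contains Theorem~\ref{old}.
It is also best possible.
For every value of $|\FN|$ from two upwards there is a graphic class in which only outcome (ii) is available, and outcome (iii) is needed for both $U_{2,4}$ and $M(K_4)$.
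In particular, Theorem~\ref{old} becomes false if either hypothesis is simply omitted.

Our proof uses Theorem~\ref{old}; we do not reprove it.
The new work is to show that the finite check forces the connectivity that (b) assumes.
For this we describe the minor-minimal $3$-connected matroids having a minor that violates (b).
Minimal $3$-connected matroids that keep a fixed minor and a fixed element were studied by Bixby and Coullard \cite{BC87}, and Lemos and Oxley \cite{LO03} bounded the size of those that keep a minor of lower connectivity.
Here we need their structure, and we work up to isomorphism.

Section~\ref{sec:fans} contains definitions and the facts we need about fans.
The graphic examples are in Section~\ref{sec:example}.
Section~\ref{sec:conn} describes the minimal matroids just mentioned, and Section~\ref{sec:wheels} deals with wheels and whirls.
We finish the proof of Theorem~\ref{main} in Section~\ref{sec:proof}.

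\section{Fan-extensions}
\label{sec:fans}

We follow Oxley \cite{Oxl11} for general terminology and for the basic properties of $2$-sums.
We write $\lambda(X)=r(X)+r(E-X)-r(E)$.
A matroid \emph{has $N$ as a minor} if one of its minors equals $N$, and \emph{has an $N$-minor} if one of its minors is isomorphic to $N$.

A \emph{fan} is a sequence $F=(e_1,\ldots,e_n)$ of $n\geq 3$ distinct elements whose consecutive triples are alternately triangles and triads.
We call these triples the triangles and triads \emph{of $F$}.
In a triangle of $F$ the middle element is a \emph{rim element} and the outer two are \emph{spokes}; in a triad of $F$ it is the other way round.
If $n\geq 4$, then every element other than $e_1$ and $e_n$ lies in both a triangle and a triad of $F$.
A sequence is \emph{consistent} with $F$ if it is a subsequence, not necessarily contiguous, of $F$ or its reversal.

The following definitions come from \cite{CCMZ}.
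Let $M$ and $M'$ be $3$-connected, and let $F=(e_1,\ldots,e_n)$ be a fan of $M$.
Suppose that, after possibly reversing $F$,
\begin{itemize}
\item $n\geq 4$, $e_1$ is a spoke, and $M'=M\ba e_1$; or
\item $n\geq 4$, $e_1$ is a rim element, and $M'=M/e_1$; or
\item $n\geq 5$, $e_i$ is a rim element for some $i<n$, and $M'=M/e_i\ba e_{i+1}$.
\end{itemize}
Then the remaining elements of $F$ form a fan $F'$ of $M'$, and $M$ arises from $M'$ by a \emph{fan-lengthening move} on $F'$.

Let $N$ and $\FN$ be as in Theorem~\ref{main}, and let $M$ have $N$ as a minor.
A \emph{covering family} of $M$ consists of pairwise disjoint fans of $M$, one for each member of $\FN$, such that each member is consistent with its own fan and the fans together contain $E(M)-E(N)$.
(The one-to-one correspondence is how the definition is used throughout \cite{CCMZ}; we have made it explicit.)
We call these fans \emph{covering fans}.
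Each contains at least three elements of $E(N)$ and meets only one member of $\FN$.

\begin{definition}
The \emph{fan-extensions} of $N$ relative to $\FN$ are the matroids that can be reached from $N$ by a sequence, possibly empty, of fan-lengthening moves, each applied to a fan in some covering family of the current matroid.
\end{definition}

Every fan-extension is $3$-connected, has $N$ as a minor, and has a covering family.
The definition is invariant under dualizing both $M$ and $N$.
We use four results from \cite{CCMZ}, namely Propositions 5.2 and 5.6, Lemma 5.8, and Proposition 3.1, in that order.

\begin{lemma}
\label{cited}
Let $F=(e_1,\ldots,e_n)$ be a fan of a $3$-connected matroid $M$ with at least four elements.
\begin{enumerate}
\item If $n\geq 5$ and $e_i$ is a rim element with $i<n$, then omitting $e_i$ and $e_{i+1}$ from $F$ gives a fan of $M/e_i\ba e_{i+1}$ in which spokes and rim elements keep their roles.
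\item If $M$ is not a wheel or a whirl, then every triangle or triad of $M$ contained in $F$ is a consecutive triple of $F$.
\item If $M$ is not a wheel or a whirl, and another fan shares at least three elements with $F$, then the shared elements are consecutive in both fans.
\item If $n=4$ and $e_1$ is a spoke, then $M$ is the only extension of $M\ba e_1$ by $e_1$ in which $F$ is a fan with $e_1$ as a spoke.
\end{enumerate}
\end{lemma}

By (ii), outside wheels and whirls, a fan that is a subsequence of another fan is a contiguous subsequence.
The next fact is standard (compare \cite[Corollary~6.3]{CCMZ}).

\begin{lemma}
\label{line}
In a $3$-connected matroid with at least five elements, no triangle is a triad.
If two triangles share exactly two elements, then no triad meets their union, and dually.
\end{lemma}

\begin{proof}
A triangle that is a triad is $2$-separating.
The union of the two triangles is a $U_{2,4}$-restriction, so by orthogonality a triad that meets it lies inside it and is a triangle.
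\end{proof}

\begin{lemma}
\label{end}
Let $M$ and $M\ba e$ be $3$-connected, where $|E(M)|\geq 5$, and let $F$ be a fan of $M$ that contains $e$ and has at least four elements.
Then, up to reversal, $F=(e,g_1,g_2,g_3,\ldots)$, where $\{e,g_1,g_2\}$ is a triangle, $\{g_1,g_2,g_3\}$ is a triad of both $M$ and $M\ba e$, and no triangle of $M\ba e$ contains $\{g_1,g_2\}$.
\end{lemma}

\begin{proof}
As $e$ is in no triad, it is a spoke at one end of $F$.
The last assertion follows from Lemma~\ref{line}.
\end{proof}

\begin{lemma}
\label{notfan}
If $M$ is $3$-connected with a triad $T^*$, and $M\ba T^*=N$, then $M$ is not a fan-extension of $N$.
\end{lemma}

\begin{proof}
No other triad meets $T^*$, since $N$ has no cocircuit with at most two elements.
Suppose that a covering fan $F$ contains $x\in T^*$, so $|F|\geq 4$.
If $x$ is in no triad of $F$, then $F$ starts $(x,f_1,f_2,f_3)$ with a triangle.
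By orthogonality, the triad $\{f_1,f_2,f_3\}$ then meets $T^*$, which is impossible.
Hence $T^*$ is a triad of $F$.
Since no other triad of $F$ meets it, $|F|\leq 5$.
So $F$ has at most two elements of $E(N)$, a contradiction.
\end{proof}

\section{Sharpness of the bound}
\label{sec:example}

\begin{proposition}
\label{sharp}
For each $t\geq 2$ there are a minor-closed class $\cM$ of graphic matroids, a $3$-connected $N\in\cM$ that is not a wheel, and a family $\FN$ of $t$ pairwise disjoint fans, such that the smallest $3$-connected member of $\cM$ that has $N$ as a minor and is not a fan-extension has $|E(N)|+3$ elements.
\end{proposition}

\begin{proof}
In the complete graph on $3t+5$ vertices, distinguish five vertices $u_1,u_2,u_3,a,b$.
Delete the edge $ab$ and the six edges within $\{u_1,u_2,u_3,a\}$.
Add a vertex $v$ adjacent to $u_1,u_2,u_3$, and a vertex $v'$ adjacent to $u_2,u_3,a$.
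The resulting graph $G$ is $3$-connected.
Its only vertices of degree at most three are $v$ and $v'$.
They have exactly two common neighbours, and neither is in a triangle.
As $a$ and $u_1$ have different degrees, every automorphism of $G$ fixes $v$ and so preserves $\{u_1,u_2,u_3\}$.

Let $N=M(G)$, and let $\FN$ consist of
\[
(vu_2,vu_1,vu_3),\qquad (v'u_2,v'u_3,v'a),
\]
and $t-2$ disjoint triangles on the undistinguished vertices of the complete graph.
Form $G^+$ from $G$ by adding a vertex $w$ adjacent to $u_1,u_2,u_3$.
Let $\cM$ consist of the isomorphic copies of minors of $M(G^+)$.
By Lemma~\ref{notfan}, $M(G^+)$ is not a fan-extension of $N$.

We now find all $N$-minors of $M(G^+)$.
By Whitney's theorem, each comes from a graph $H\cong G$ obtained from $G^+$ by contracting one edge $c$ and deleting two others.
The edge $c$ meets one of $v,v',w$, or else $H$ has three vertices of degree at most three.
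The other two of these vertices keep all their edges, and are the degree-three vertices of $H$.
As $v$ and $w$ have three common neighbours, $c$ does not meet $v'$.
By the symmetry between $v$ and $w$, we may assume that $c=wu_i$.
In $G^+/c$, the other two edges from $w$ lie in triangles through $v$, so they are the deleted edges.

Hence, up to symmetry, the three elements removed are the edges at $w$, and the resulting copy of $N$ is labelled by an automorphism of $G$.
Now consider a $3$-connected member of $\cM$ with $N$ as a minor and at most $|E(N)|+2$ elements.
It follows that, up to the names of the new elements, it is obtained from $G$ by adding at most two of the edges $u_1u_2$, $u_1u_3$, $u_2u_3$.
The first two of these lengthen $(vu_2,vu_1,vu_3)$ at opposite ends, and the third lengthens $(v'u_2,v'u_3,v'a)$.
So every such member is a fan-extension.
\end{proof}

\section{Results on connectivity}
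\label{sec:conn}

In this section $N$ is any $3$-connected matroid with at least five elements.
A $2$-separation is \emph{non-minimal} if both sides have at least three elements.
We use two classical results about a $3$-connected matroid $M$ with at least four elements (see \cite[Section~8.7]{Oxl11}).
Bixby's Lemma says that, for each element $e$, one of $M\ba e$ and $M/e$ has no non-minimal $2$-separation; in the first case $\co(M\ba e)$ is $3$-connected, and in the second $\si(M/e)$ is.
The dual of Tutte's Triangle Lemma says that if $\{x,y,z\}$ is a triad and neither $M/x$ nor $M/y$ is $3$-connected, then some triangle contains $x$ and exactly one of $y,z$.

\begin{definition}
A matroid is \emph{loose} if one of its minors has an $N$-minor but is not $3$-connected up to series and parallel sets.
A loose matroid is \emph{critical} if it is $3$-connected and none of its $3$-connected proper minors is loose.
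\end{definition}

Suppose that $K$ has an $N$-minor.
Directly from the definition, a $2$-sum $K\oplus_2 Q$ is loose if $Q$ is disconnected, or if $Q$ has rank and corank at least two.
We use this frequently.

A set $Z$ of elements of $M$ is \emph{deletable} if $M\ba Z$ has an $N$-minor, and \emph{contractible} if $M/Z$ has one.
Note that $M$ has a deletable cocircuit if and only if it has an $(N\oplus U_{1,1})$-minor, and dually.

\begin{lemma}
\label{three}
A matroid is loose if and only if it has a minor isomorphic to $N\oplus U_{1,1}$, to $N\oplus U_{0,1}$, or to a $2$-sum of $N$ and $U_{2,4}$.
Consequently, a $3$-connected loose matroid has at least $|E(N)|+3$ elements.
\end{lemma}

\begin{proof}
The listed matroids are loose.
Conversely, let $M$ have an $N$-minor and fail to be $3$-connected up to series and parallel sets.
If $M$ is disconnected, then it has one of the first two minors.
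Otherwise $M=K\oplus_2 Q$ with basepoint $p$, where $K$ has an $N$-minor and $Q$ is connected with rank and corank at least two.

If $Q$ is uniform, then by taking a minor we may assume that $Q\cong U_{2,4}$.
If some $N$-minor of $K$ uses $p$, we obtain the third minor.
If not, then $E(Q)-p$ is a deletable cocircuit or a contractible circuit.

If $Q$ is not uniform, then it has a non-spanning circuit $Z$.
When $p\notin\cl_Q(Z)$, the element $p$ is neither a loop nor a coloop of $Q/Z$, so $Z$ is a contractible circuit of $M$.
When $p\in\cl_Q(Z)$, let $H$ be a hyperplane of $Q$ containing $Z$.
Then $p$ is neither a loop nor a coloop of $Q|H$, so $E(Q)-H$ is a deletable cocircuit of $M$.

The last assertion holds because none of the listed matroids is $3$-connected, and removing one element from a $3$-connected matroid leaves it connected.
\end{proof}

\begin{lemma}
\label{triad}
Let $T^*$ be an independent triad of a matroid $M$, and suppose that $K=M\ba T^*$ is $3$-connected with at least five elements.
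Then $M$ is $3$-connected, and so is $M\ba g$ for every $g\in\cl(T^*)-T^*$.
\end{lemma}

\begin{proof}
A cocircuit other than $T^*$ contains a cocircuit of $K$.
Thus $M$ is cosimple and no other triad meets $T^*$.
By orthogonality, $M$ is simple.
So any $1$- or $2$-separation $(A,B)$ of $M$ has $|A|,|B|\geq 3$.
We may assume that $|A\cap T^*|\geq 2$, so $\lambda(A\cup T^*)\leq 1$.
As $|B-T^*|\geq 2$ and $K$ is $3$-connected, $|A-T^*|\leq 1$.
Hence $B-T^*$ spans $K$, and $\lambda(A\cup T^*)\geq r(T^*)+r(K)-r(M)=2$, a contradiction.

The set $T^*$ gives a non-minimal $2$-separation of $M/g$.
By Bixby's Lemma, $M\ba g$ is $3$-connected unless $g$ is in a triad.
Such a triad would meet $T^*$ by orthogonality, so there is none.
\end{proof}

The next two lemmas describe the critical matroids, up to duality.

\begin{lemma}
\label{withtriad}
Let $M$ be critical, and let $T^*$ be a deletable triad of $M$.
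Then $K=M\ba T^*$ is $3$-connected, and either
\begin{enumerate}
\item $K\cong N$, or
\item there is an element $c$ such that $\cl(T^*)=T^*\cup c$ and $K/c\cong N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $T^*$ is independent.

\begin{sublemma}
$K$ is not loose.
\end{sublemma}

\begin{proof}
There is some $z\in T^*$ for which $\si(M/z)$ is $3$-connected.
Indeed, by Tutte's Triangle Lemma we may assume that some triangle contains $T^*-z$, for some $z\in T^*$.
This triangle gives a non-minimal $2$-separation of $M\ba z$, and Bixby's Lemma applies.
As $z\notin\cl(E(K))$, the simple matroid $K$ is a restriction of $M/z$, and so is isomorphic to a restriction of $\si(M/z)$.
The latter is not loose, because $M$ is critical.
\end{proof}

\begin{sublemma}
$K$ is $3$-connected.
\end{sublemma}

\begin{proof}
As $K$ is simple and not loose, it is connected, and each of its $2$-separations has a side contained in a series class.
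So suppose that $\{s,t\}$ is a series pair of $K$.
Then $T^*$ is a deletable triad of $M/s$, so $M/s$ is loose and hence has a $2$-separation $(A_s,B_s)$.
We may assume that $|A_s\cap T^*|\geq 2$.
If $B_s$ meets $T^*$, then $|B_s|\geq 3$, for otherwise $B_s$ is a parallel pair of $M/s$ that meets $T^*$ in one element.
So we can move the third element of $T^*$, if necessary, to obtain $T^*\subseteq A_s$.

In $M$ we have $\lambda(A_s)=2$ and $s\in\cl(A_s)\cap\cl(B_s)$.
Since $B_s\subseteq E(K)$ spans $s$, it contains $t$.
Therefore $A_s-T^*$ does not span $s$, and
\[
\lambda_K(A_s-T^*)=\lambda_{K/s}(A_s-T^*)\leq 1.
\]
The complementary set $B_s\cup s$ contains a circuit, so it is not contained in a series class of $K$.
Hence $A_s-T^*$ is contained in a series class, possibly a trivial one.

Define $A_t$ symmetrically, and let $A=A_s\cup A_t$.
The set $A_s\cap A_t$ contains $T^*$ and avoids $\{s,t\}$, so $\lambda(A_s\cap A_t)\geq 2$.
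Submodularity gives $\lambda(A)\leq 2$.
Let $B=E(M)-(A\cup\{s,t\})$.
Both $s$ and $t$ lie in $\cl(A)$, while $t\notin\cl(B)$ because $\{s,t\}$ is a cocircuit of $K$.
Thus $\lambda(A\cup\{s,t\})\leq 1$, and so $|B|\leq 1$.
Now $K$ has at most four series classes, which is impossible as $|E(N)|\geq 5$.
\end{proof}

\begin{sublemma}
\label{unique}
If $K/c$ has an $N$-minor, then $\cl(T^*)=T^*\cup c$.
\end{sublemma}

\begin{proof}
As $K/c$ is cosimple and not loose, its simplification, $K/c\ba D$ say, is $3$-connected, and it has an $N$-minor.
If $c\notin\cl(T^*)$, then $T^*$ is an independent deletable triad of $M/c\ba D$.
This matroid is then loose, and is $3$-connected by Lemma~\ref{triad}, a contradiction.
So $c\in\cl(T^*)$.

It follows that $M/c=K'\oplus_2 Q$, where $E(Q)=T^*\cup p$, the matroid $Q$ has rank and corank two, and $K'\ba p=K/c$.
Suppose that $g$ is another element of $\cl(T^*)-T^*$.
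Then $g$ is parallel to $p$ in $K'$, so $K'\ba g\cong K/c$, and $M/c\ba g=(K'\ba g)\oplus_2 Q$ is loose.
But $M\ba g$ is $3$-connected by Lemma~\ref{triad}, a contradiction.
\end{proof}

By \ref{unique}, at most one element of $K$ is contractible in $K$.
Suppose that $K\ba d$ has an $N$-minor.
Both elements of any series pair in $K\ba d$ would be contractible, so there is no such pair.
As $K\ba d$ is also simple and not loose, it is $3$-connected.
Then $M\ba d$ is loose, and is $3$-connected by Lemma~\ref{triad}.
This contradiction shows that no element of $K$ is deletable, and the result follows from \ref{unique}.
\end{proof}

\begin{lemma}
\label{notriad}
Let $M$ be critical, with no deletable triad and no contractible triangle.
After possibly dualizing $M$ and $N$, there are a triangle $X$ and an element $x$ such that
\begin{enumerate}
\item $X$ is a flat and $X\cup x$ is a cocircuit;
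\item $M\ba x=K\oplus_2 Q$, where $Q$ is a copy of $U_{2,4}$ on $X\cup p$, and $K$ has an $N$-minor that uses the basepoint $p$; and
\item $M\ba a$ is $3$-connected for every $a\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by strengthening the minimality of $M$.

\begin{sublemma}
\label{strong}
If $M\ba e$ is loose, then $\co(M\ba e)$ is not $3$-connected.
If $M/e$ is loose, then $\si(M/e)$ is not $3$-connected.
In particular, $M\ba e$ and $M/e$ are never both loose.
\end{sublemma}

\begin{proof}
By duality, Bixby's Lemma, and the criticality of $M$, it suffices to show that if $M\ba e$ is loose, then so is $\co(M\ba e)$.
The last two matroids in Lemma~\ref{three} are cosimple, so they survive cosimplification.
Thus we may assume that $M\ba e$ has a deletable cocircuit $Z$.
Then $|Z|\geq 3$, or else $Z\cup e$ is a deletable triad of $M$.
So $Z$ has at most one element in each series class, and we can form $\co(M\ba e)$ by contracting a set $S$ disjoint from $Z$.
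In $M\ba e\ba Z$, each element of $S$ is a coloop or is in series with an element outside $S$.
Hence $Z$ is a deletable cocircuit of $\co(M\ba e)$.
\end{proof}

As $M$ is $3$-connected, one of its proper minors is loose.
By duality we may assume that $M\ba x$ is loose.
By \ref{strong}, $M\ba x$ has a $2$-separation $(X,Y)$ in which both sides have corank at least two.
So we can write $M\ba x=K\oplus_2 Q$, where $E(Q)=X\cup p$, the matroid $K$ has an $N$-minor, and $r^*(Q)\geq 2$.
Choose such a decomposition with $X$ minimal.
Since $M$ is simple, $r(Q)\geq 2$, and so $|X|\geq 3$.

\begin{sublemma}
$Q$ is uniform, and has rank two or corank two.
\end{sublemma}

\begin{proof}
Let $y\in X$.
If $y$ is in series with $p$, then moving $y$ to $Y$ replaces $Q$ with $Q/y$, contradicting the minimality of $X$.
If $y$ is parallel to $p$, then moving it replaces $Q$ with $Q\ba y$, so $r^*(Q\ba y)=1$ by minimality.
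In that case $X-y$ lies in a series class of $M\ba x$, and $M\ba x\ba(X-y)\cong K$.
Any two elements of $X-y$ then form a deletable triad with $x$, a contradiction.
Therefore
\[
M\ba x\ba y=K\oplus_2(Q\ba y)\quad\text{and}\quad M\ba x/y=K\oplus_2(Q/y)
\]
for each $y\in X$, and $Q$ is simple.
If $r(Q)=2$, we are done.
Otherwise $M/y$ is loose for each $y\in X$, so $M\ba y$ is not, by \ref{strong}.
Hence $Q\ba y$ is connected and has corank one.
Thus $Q$ has corank two and no series pairs, so it is uniform.
\end{proof}

\begin{sublemma}
$Q\cong U_{2,4}$, and $X$ is a flat of $M$.
\end{sublemma}

\begin{proof}
Suppose that $r(Q)\geq 3$.
We use a variant of a familiar argument about rank-three cocircuits (see, for example, \cite{BWW}).
The set $X$ is a circuit with at least four elements, and any two of its elements, together with $x$, cospan $X$ in $M$.
So we can choose $y\in X$ with $y\in\cl^*(X-y)$.
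As $M/y$ is loose, \ref{strong} gives a non-minimal $2$-separation $(A,B)$ of $M/y$, with $x\in A$ say.
Since $M$ is $3$-connected, neither side of a $2$-separation of $M/y$ cospans $y$ in $M$.
Hence $|A\cap X|\leq 1$.
But $X-y$ is a circuit of $M/y$, so $(A-X,B\cup(X-y))$ is a $2$-separation of $M/y$, and its second side cospans $y$.
This contradiction shows that $r(Q)=2$.

Now $x\notin\cl(X)$, because $M$ is $3$-connected.
Suppose that the line $\cl(X)$ has at least four elements.
Choose $g\in\cl(X)$, taking $g\in Y$ if possible.
Then $M\ba g$ is $3$-connected.
Moreover $M\ba x\ba g$ is loose, since either $g$ is parallel to $p$ in $K$, or $g\in X$ and $Q\ba g$ has corank at least two.
This contradicts the criticality of $M$.
\end{proof}

Thus $X$ is a triangle of $M$ and a triad of $M\ba x$, so $X\cup x$ is a cocircuit of $M$.

Suppose that a triad of $M$ meets $X$.
It consists of two elements of $X$ and an element $w\in Y$.
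Then $w$ is in series with $p$ in $K$, so $M\ba x/w=(K/w)\oplus_2 Q$ is loose.
But $X$ gives a non-minimal $2$-separation of $M\ba w$, so $\si(M/w)$ is $3$-connected.
This contradicts \ref{strong}.
Hence no triad meets $X$.

Let $X=\{a,b,c\}$, and suppose that $(A,B)$ is a $2$-separation of $M\ba a$.
Neither side spans $a$, so we may assume that $x,b\in A$ and $c\in B$.
As $a$ is in no triad, $|B|\geq 3$.
Since $\{x,b,c\}$ is a triad of $M\ba a$, the pair $(A\cup c,B-c)$ is also a $2$-separation, and its first side spans $a$.
This contradiction proves (iii).

Finally, if $K/p$ has an $N$-minor, then $X$ is a contractible triangle.
If $K\ba p$ has one, then $\{x,b,c\}$ is a deletable triad of $M\ba a$, contradicting the criticality of $M$.
So every $N$-minor of $K$ uses $p$.
\end{proof}

\section{Wheels and whirls}
\label{sec:wheels}

From now on, $\cM$, $N$, and $\FN$ are as in Theorem~\ref{main}, and we assume that outcome (i) is not available.
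That is:
\begin{itemize}
\item[$(*)$] every $3$-connected member of $\cM$ that has $N$ as a minor and has at most $|E(N)|+2$ elements is a fan-extension of $N$.
\end{itemize}
This assumption is preserved when we dualize $\cM$ and $N$.
Since $\cM$ is closed under isomorphism, it applies to every labelling of an $N$-minor.

In this section $N$ is a wheel or a whirl.
We call $U_{2,4}$ and $M(K_4)$ \emph{small}, and use Coullard's form of the Splitter Theorem (see \cite{CO92} and \cite[Section~12.3]{Oxl11}).

\begin{theorem}
\label{coullard}
Let $K$ be a $3$-connected proper minor of a $3$-connected matroid $M$, where $|E(K)|\geq 4$ and $M$ is not a wheel or a whirl.
If $K\cong U_{2,4}$, assume that $M$ has no $\mathcal{W}^3$-minor, and if $K\cong M(K_4)$, assume that $M$ has no $M(\mathcal{W}_4)$-minor.
Then $M$ has a minor isomorphic to a $3$-connected single-element extension or coextension of $K$.
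\end{theorem}

A wheel or whirl of rank $n$ has a \emph{circular ordering} $(x_1,y_1,\ldots,x_n,y_n)$, with spokes $x_i$ and rim elements $y_i$, in which the sets $\{x_i,y_i,x_{i+1}\}$ are triangles and the sets $\{y_{i-1},x_i,y_i\}$ are triads.
An \emph{arc} is a sequence of consecutive elements, read in either direction.
If the matroid is not small, it has no other triangles or triads.
In that case the underlying set of any fan is that of an arc, and a fan with at least five elements is itself an arc.

\begin{lemma}
\label{wheels}
Let $W\in\cM$ be a wheel or a whirl with $N$ as a proper minor.
Then $W$ is a fan-extension of $N$.
If $N$ is small, then $|\FN|=1$.
\end{lemma}

\begin{proof}
Contracting a spoke of $W$, or deleting a rim element, leaves a series-parallel network.
So $N$ is obtained by contracting rim elements and deleting spokes.
As $N$ is simple and cosimple, the surviving elements alternate between the two kinds.
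Thus $N$ inherits a circular ordering $\sigma$, and $W$ is built by repeatedly inserting a spoke and an adjacent rim element into a gap of the current ordering.
Suppose that $\sigma$ can be cut into arcs that form a covering family of $N$.
Then every gap lies within an arc or at an end of one, so each insertion is a fan-lengthening move, and $W$ is a fan-extension.

For a gap $\gamma$ of $\sigma$, let $W_\gamma$ be the wheel or whirl obtained by one insertion at $\gamma$.
It is isomorphic to a minor of $W$, so it is a fan-extension by $(*)$.
It has no $3$-connected single-element deletion or contraction, so it arises by a single move.
The lengthened fan has at least five elements, and is therefore an arc.
Hence $N$ has a covering fan $I_\gamma$ that is an arc of $\sigma$ and contains an element next to $\gamma$.
In particular, $\FN\neq\emptyset$.
If $|\FN|=1$, we extend $I_\gamma$ around the circle, and we are done.

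Let $|\FN|\geq 2$.
If $N$ is small, then $N\cong M(K_4)$, and $\FN$ consists of a triangle and the complementary triad.
The previous paragraph applies equally to a circular ordering in which this triangle is the rim.
But there every arc with at least three elements meets both members of $\FN$, a contradiction.
So $N$ is not small.
Given $F\in\FN$, choose $\gamma$ between two elements of $F$.
Then $I_\gamma$ meets $F$, so $F$ is consistent with $I_\gamma$.
As $I_\gamma$ is not the whole circle and the underlying set of $F$ is that of an arc, $F$ is an arc.
Thus the members of $\FN$ are disjoint arcs, and they extend to the required covering family.
\end{proof}

A \emph{twisted arc} is obtained from a four-element arc by swapping the two middle elements.
We identify it with its reversal.

\begin{lemma}
\label{twisted}
Let $W$ be a wheel or a whirl, let $W'$ be a $3$-connected extension of $W$ by $e$, and let $F$ be a fan of $W'$ that contains $e$ and has at least four elements.
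Then $W$ is not small.
Up to reversing $F$ and reflecting the circular ordering, $F$ is an initial segment of $(e,y_{i-1},y_i,x_i,x_{i+1})$ for some $i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{end}.
In a small matroid any two elements of a triad lie in a triangle, so $W$ is not small, and $g_1,g_2$ are the rim elements of a triad.
The only triangle of $W$ containing $\{y_i,x_i\}$ is $\{x_i,y_i,x_{i+1}\}$, and no triad contains $\{x_i,x_{i+1}\}$.
\end{proof}

Let $K_5^-$ denote $K_5$ with one edge deleted.

\begin{lemma}
\label{chord}
Suppose that $N'\in\cM$ is a $3$-connected extension of $N$ by $e$.
Then $N\cong M(\mathcal{W}_4)$ and $N'\cong M(K_5^-)$.
Moreover, no $3$-connected member of $\cM$ has a proper $N'$-minor.
\end{lemma}

\begin{proof}
By $(*)$ and Lemma~\ref{twisted}, $N$ is not small.
Let $n=r(N)$.
If $F\in\FN$ is consistent with a twisted arc, we say that $F$ \emph{serves} the one triad and the one triangle contained in that twisted arc.
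A fan is consistent with at most one twisted arc, since the two twisted arcs containing a given triangle or triad give it different middle elements.
So at most $|\FN|\leq 2n/3$ triads are served.

Let $S$ be the set of indices $i$ for which $\{e,y_{i-1},y_i\}$ is a triangle.
Apply $(*)$ and Lemma~\ref{twisted} to the copies of $N'$ obtained by rotating the labels of $N$.
We see that every cyclic shift of $S$ contains the index of a served triad.
Hence $|S|\geq 2$.
Two indices in $S$ give a dependent set of at most four rim elements.
This forces $N\cong M(\mathcal{W}_4)$ and $S=\{i,i+2\}$.
By Lemma~\ref{cited}(iv), $N'$ is obtained by adding a chord to the rim, so $N'\cong M(K_5^-)$.
Also, $\FN=\{F_1,F_2\}$, where $F_1$ and $F_2$ serve triads whose indices have different parities.
These triads are therefore not antipodal in the circular ordering.

\begin{sublemma}
\label{nocoext}
$\cM$ contains no $3$-connected single-element coextension of $N$.
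\end{sublemma}

\begin{proof}
Otherwise, by duality, the triangles served by $F_1$ and $F_2$ are not antipodal either.
Let $\Phi$ be the twisted arc with which $F_1$ is consistent.
In a suitable rotation of $N'$, the covering fan of $F_1$ contains the triad in $\Phi$.
In a suitable rotation of the coextension, it contains the triangle in $\Phi$.
So $F_2$ is disjoint from $\Phi$, and lies in the antipodal set of four elements.
Then $F_2$ contains, and hence serves, the triad or triangle antipodal to one served by $F_1$, a contradiction.
\end{proof}

By Theorem~\ref{coullard}, it remains to rule out a $3$-connected single-element extension or coextension $M\in\cM$ of $N'$.
Let $f$ be the new element.
Any two elements of a triad of $N'$ lie in a triangle, so $M\ba f=N'$ would contradict $(*)$ and Lemma~\ref{end}.
Hence $M/f=N'$.

Let $\Delta$ be the triangle on the three degree-four vertices of $K_5^-$.
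For $d\in\Delta$ we have $N'\ba d\cong N$, so $M\ba d$ is not $3$-connected, by \ref{nocoext}.
Therefore $d$ lies in a pair $P$ such that $P\cup f$ is a triad of $M$.
Take two distinct such pairs, $P_1$ and $P_2$, each meeting $\Delta$.
By cocircuit elimination, $P_1\cup P_2$ contains a cocircuit of $N'$.
This cocircuit has at most four elements, at most two of them outside $\Delta$.
So $P_1\cup P_2$ is the star of a degree-four vertex.
It misses an element of $\Delta$, which lies in a third pair $P_3$, and $P_1\cup P_3$ is the star of a different vertex.
But two stars cannot share the two edges of $P_1$.
\end{proof}

\begin{proposition}
\label{wheelcase}
Let $N$ be a wheel or a whirl, and suppose that some $3$-connected $M\in\cM$ has $N$ as a minor and is not a fan-extension.
Then outcome \textup{(iii)} of Theorem~\textup{\ref{main}} holds for some such matroid.
\end{proposition}

\begin{proof}
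By Lemma~\ref{wheels}, $M$ is not a wheel or a whirl.
By $(*)$, Lemma~\ref{chord}, and duality, $M$ has no minor isomorphic to a $3$-connected single-element extension or coextension of $N$.
So Theorem~\ref{coullard} shows that $N$ is small, and that $M$ has a $W$-minor, where $W$ is $\mathcal{W}^3$ or $M(\mathcal{W}_4)$ respectively.
Label $W$ so that it has $N$ as a minor.
Then $|\FN|=1$ by Lemma~\ref{wheels}.
By Theorem~\ref{coullard} again, $\cM$ contains a $3$-connected single-element extension or coextension $W'$ of $W$.
If $W'$ were a fan-extension of $N$, its one covering fan would contain all three elements of $E(W')-E(N)$, and so at least six elements.
Lemma~\ref{twisted} and its dual allow at most five.
\end{proof}

Outcome (iii) is needed for both small matroids.
Let $\cM$ consist of the copies of minors of $F_7^-$ when $N=U_{2,4}$, and of $M(K_{3,3})$ when $N=M(K_4)$.
Let $\FN$ consist of one three-element fan.
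The only $3$-connected member of $\cM$ with a proper $N$-minor and at most $|E(N)|+2$ elements is $\mathcal{W}^3$ or $M(\mathcal{W}_4)$ respectively.
Any circular ordering can be cut and directed so that three given elements appear in a given order.
So $(*)$ holds, by the first paragraph of the proof of Lemma~\ref{wheels}.
But $F_7^-$ and $M(K_{3,3})$ have no four-element fans, so they are not fan-extensions.

\section{A finite case-check theorem}
\label{sec:proof}

We continue to assume $(*)$.
In the lemmas of this section, $N$ is not a wheel or a whirl.
Hence $|E(N)|\geq 5$, and no matroid with an $N$-minor is a wheel or a whirl.

\begin{lemma}
\label{tight}
If $M\in\cM$ is $3$-connected, has $N$ as a minor, and is not loose, then $M$ is a fan-extension of $N$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{old} to the class of copies of minors of $M$.
\end{proof}

The argument for the next lemma is used several times in \cite{CCMZ}.

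\begin{lemma}
\label{roles}
Let $M$ be $3$-connected and not loose, and let $F$ be a fan of $M$ with at least three elements in $E(N)$.
Let $e\in F-E(N)$.
If $N$ is a minor of $M\ba e$, then $e$ is a spoke of $F$.
Dually, if $N$ is a minor of $M/e$, then $e$ is a rim element.
\end{lemma}

\begin{proof}
Suppose that $N$ is a minor of $M\ba e$ and that $e$ is a rim element.
If $F$ has three elements on one side of $e$, then $M\ba e$ has a triangle containing a series pair.
It is then a $2$-sum with a four-element part of rank two, and so is loose.
Hence there are at most two elements on each side of $e$.
If there are two, they are in series in $M\ba e$.
So each side has at most one element of $E(N)$, a contradiction.
\end{proof}

We now show that $(*)$ excludes two of the three kinds of critical matroid.

\begin{lemma}
\label{kill1}
Every critical matroid in $\cM$ has a deletable triad or a contractible triangle.
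\end{lemma}

\begin{proof}
Otherwise we may take $M\in\cM$, $X$, $x$, $K$, and $p$ as in Lemma~\ref{notriad}.
Fix a labelling in which $N$ is a minor of $K$ and $p\in E(N)$.
For $y\in X$, if $\{x,y\}$ lies in a triangle, let $y'$ be its third element.
By orthogonality with $X\cup x$, this element is unique.
As $X$ is a flat, the elements $y'$ are distinct and lie outside $X\cup x$.

Let $X=\{a,b,c\}$, in any order.
Then $M\ba a\ba x/b$ is $K$ with $c$ in place of $p$.
So, with $c$ renamed as $p$, the matroid $M\ba a$ is a fan-extension of $N$, by Lemma~\ref{tight}.
Let $F$ be the covering fan that contains $x$.
By Lemma~\ref{roles}, $x$ lies in a triangle of $F$.
Now $\{x,b,c\}$ is a triad of $M\ba a$, and the only triangles of $M\ba a$ that can meet it are $\{x,b,b'\}$ and $\{x,c,c'\}$.
Hence $b'$ or $c'$ exists.

\begin{sublemma}
\label{member}
If $a'$ exists, then so do $b'$ and $c'$, and $\{b',p,c'\}$ is the underlying set of a member of $\FN$.
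\end{sublemma}

\begin{proof}
Suppose that $b'$ exists, and that a triad $T'\neq\{x,b,c\}$ of $M\ba a$ meets $\{x,b,b'\}$.
The set $Z=\{x,b,c,a',b'\}$ has rank three, and $Z-T'$ does not span it.
If $T'\nsubseteq Z$, it follows that $Z-T'$ is a triangle $\{c,a',u\}$ with $u\in\{x,b,b'\}$.
But $u\neq x$ as $a'\neq c'$, while $u\neq b$ as $X$ is a flat, and $u\neq b'$ by orthogonality with $X\cup x$.
So $Z$ contains two triads of $M\ba a$, and $\lambda_{M\ba a}(Z)\leq 3+3-5=1$.
This is impossible, since $M\ba a$ is $3$-connected with at least seven elements.
Thus $\{x,b,c\}$ is the only triad of $M\ba a$ that meets $\{x,b,b'\}$.
The same holds for $\{x,c,c'\}$, if $c'$ exists.

It follows that $F\subseteq\{b',b,x,c,c'\}$.
As $F$ contains a member of $\FN$, and $x,b\notin E(N)$, the claim follows.
\end{proof}

We may assume that $a'$ exists.
Applying \ref{member} to $a$ and then to $b$, we find that $\{b',p,c'\}$ and $\{a',p,c'\}$ both underlie members of $\FN$.
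But these sets are distinct and not disjoint.
\end{proof}

\begin{lemma}
\label{kill2}
No critical matroid in $\cM$ satisfies Lemma~\textup{\ref{withtriad}(ii)}.
\end{lemma}

\begin{proof}
Suppose that $M$ does, and relabel so that $K/c=N$.
At most one triangle meets $T^*$, so we can write $T^*=\{x,y,z\}$, where $z$ is in no triangle.
Let $J=M/z$.
Then $J$ is simple and has $K$ as a spanning restriction, so $J\ba x$ and $J\ba y$ are $3$-connected.
By $(*)$, both are fan-extensions of $N$.
Since $\cl(T^*)=T^*\cup c$ and $K/c$ is simple, $\{c,x,y\}$ is the only triangle of $J$ containing $c$.
So in $J\ba y$ and $J\ba x$, the element $c$ is in no triangle, and $x$ and $y$ are in no triads.

Let $F$ be the covering fan of $J\ba y$ that contains $c$, and let $G$ be the covering fan of $J\ba x$ that contains $y$.
We can write
\[
F=(c,f_1,\ldots,f_m)\quad\text{and}\quad G=(y,g_1,\ldots,g_n),
\]
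where $F$ starts with a triad and $G$ starts with a triangle.
All the $f_i$ and $g_i$ lie in $E(N)$, except that possibly $f_m=x$ or $g_n=c$.
In particular, $f_1,f_2,f_3,g_1,g_2,g_3\in E(N)$.
The triangles and triads of $F$ and $G$ that lie within $E(K)$ are triangles and triads of $K$.

\begin{sublemma}
\label{meet}
$f_3=g_3$.
\end{sublemma}

\begin{proof}
By orthogonality with $\{c,x,y\}$, the set $\{c,y,f_1,f_2\}$ is a cocircuit of $J$.
It meets the triangle $\{y,g_1,g_2\}$, so there is an element $h\in\{f_1,f_2\}\cap\{g_1,g_2\}$.
Hence the triangle $\{f_1,f_2,f_3\}$ and the triad $\{g_1,g_2,g_3\}$ share a second element.
By Lemma~\ref{line}, the triad does not contain $\{f_1,f_2\}$, because $\{c,f_1,f_2\}$ is a triad of $K$.
Likewise the triangle does not contain $\{g_1,g_2\}$, because $\{y,g_1,g_2\}$ is a triangle of $J\ba x$.
So the second shared element is $f_3=g_3$.
\end{proof}

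Write $\{f_1,f_2\}=\{h,f\}$ and $\{g_1,g_2\}=\{h,g\}$.

\begin{sublemma}
\label{short}
$m,n\leq 5$.
\end{sublemma}

\begin{proof}
Suppose that $m\geq 6$.
Orthogonality between $\{f_3,f_4,f_5\}$ and the triad $\{h,g,g_3\}$ gives $g\in\{f_4,f_5\}$.
The triad $\{f_4,f_5,f_6\}$ of $J\ba y$ avoids $c$ and $x$, which together span $y$, so it is a triad of $J$.
But it meets the triangle $\{y,h,g\}$ in one element.

Suppose that $n\geq 6$.
Orthogonality between $\{g_3,g_4,g_5\}$ and the triangle $\{h,f,f_3\}$ gives $f\in\{g_4,g_5\}$.
The triangle $\{g_4,g_5,g_6\}$ avoids $c$, so it meets the triad $\{c,h,f\}$ of $K$ in one element.
\end{proof}

The sequences $F-\{c,x\}$ and $G-\{c,y\}$ are fans of $N$.
By Lemma~\ref{cited}(ii), the corresponding members of $\FN$ are contiguous subsequences of them, up to reversal.
By \ref{short}, the first member contains $f_3$, as a spoke, and the second contains $g_3$, as a rim element.
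By \ref{meet} they are the same member, and we have a contradiction.
\end{proof}

The remaining kind of critical matroid requires two fans.

\begin{lemma}
\label{twofans}
If $M\in\cM$ is $3$-connected with a triad $T^*$, and $M\ba T^*=N$, then $|\FN|\geq 2$.
\end{lemma}

\begin{proof}
Suppose that $|\FN|\leq 1$, and let $T^*=\{x,y,z\}$.
In each of the two cases below we find a proper fan-extension of $N$, so $\FN$ has a member, $F_N$.
We direct all fans under discussion so that they have $F_N$ as a subsequence.
By Lemma~\ref{cited}(ii), this subsequence is contiguous.

\textbf{Case 1.} No triangle meets $T^*$.

Then $M/x$ is simple and has $N$ as a spanning restriction.
So it is $3$-connected, and is a fan-extension by $(*)$.
Neither $y$ nor $z$ is in a triad of $M/x$, so they are the two ends of the covering fan.
If this fan begins with $y$, we say that $x$ \emph{selects} $\{x,y\}$; otherwise $x$ selects $\{x,z\}$.
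In the same way, each of $y$ and $z$ selects a pair containing itself.
At least two different pairs are selected, say $\{x,y\}$ and $\{x,z\}$.

Removing the ends of the covering fan that selects $\{x,y\}$ leaves a fan $\Phi$ of $N$.
The triads of $\Phi$ are triads of $M$, its first triple is a triad, and its first two elements form a circuit of $M$ with $\{x,y\}$.
Hence $(y,\Phi)$ is a fan of $M/x$.
Similarly, we obtain a fan $(z,\Phi')$ of $M/x$, with $\Phi'$ a fan of $N$.
By Lemma~\ref{line}, a consecutive triple in a fan determines the element that precedes it, if there is one.
So, reading backwards from $F_N$, our two fans agree until one of them ends.
This puts $y$ in $(z,\Phi')$ or $z$ in $(y,\Phi)$, a contradiction.

\textbf{Case 2.} Some triangle meets $T^*$.

Let $\Gamma$ be the non-empty set of elements of $N$ that lie in such triangles.

\begin{sublemma}
\label{flip}
For each $g\in\Gamma$, there is a fan of $N$ with $F_N$ as a subsequence in which $g$ is a rim element and another element of $\Gamma$ is a spoke.
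\end{sublemma}

\begin{proof}
We may assume that $\{g,x,y\}$ is a triangle.
The matroid $M\ba g$ is $3$-connected by Lemma~\ref{triad}, and is not loose by Lemma~\ref{three}.
Moreover, $M\ba g/x\ba z$ is $N$ with $y$ in place of $g$.
With this labelling, $(*)$ gives a covering fan $F$ that contains $x$ and $z$, so $|F|\geq 5$.
By Lemma~\ref{roles}, $x$ is a rim element and $z$ is a spoke.

Suppose that $y\notin F$.
By orthogonality, a triangle of $F$ containing $z$ also contains $x$, which is its middle element.
By Lemma~\ref{line}, $T^*$ is the only triad of $M\ba g$ containing $\{x,z\}$.
So $z$ is an end of $F$, and we can extend $F$ by placing $y$ next to $z$.
We may therefore assume that $F$ contains $T^*$, although it need no longer be the original covering fan.

By Lemma~\ref{cited}(ii), $T^*$ is a triad of $F$, with $z$ in the middle.
An adjacent triple of $F$ is a triangle, and its element outside $T^*$ is a spoke belonging to $\Gamma$.
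Now omit $x$ and $z$, and apply Lemma~\ref{cited}(i).
\end{proof}

Applying \ref{flip} twice, we find two fans of $N$, each having $F_N$ as a subsequence, and an element $g'$ that is a spoke in the first and a rim element in the second.
By Lemma~\ref{cited}(iii), all elements between $F_N$ and $g'$ in the first fan also lie in the second.
Apply Lemma~\ref{cited}(ii) to successive triples, working outwards from $F_N$.
This shows that $g'$ has the same position relative to $F_N$ in both fans.
It therefore has the same role in both, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Let $M_0\in\cM$ be $3$-connected with $N$ as a minor, and suppose that $M_0$ is not a fan-extension of $N$.
If $(*)$ fails, then outcome (i) holds, so assume $(*)$.
If $N$ is a wheel or a whirl, then Proposition~\ref{wheelcase} gives outcome (iii).

Otherwise, $M_0$ is loose by Lemma~\ref{tight}, so it has a critical minor $M$.
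By Lemma~\ref{kill1} and duality, we may assume that $M$ has a deletable triad $T^*$.
By Lemmas~\ref{withtriad} and~\ref{kill2}, we can relabel $M$ so that $M\ba T^*=N$.
Then $M$ is not a fan-extension, by Lemma~\ref{notfan}, and $|\FN|\geq 2$, by Lemma~\ref{twofans}.
This is outcome (ii).
\end{proof}

The proof also shows that the connectivity hypothesis in Theorem~\ref{old} is a consequence of the property being tested, as far as minors of $3$-connected matroids are concerned.
If $N$ is not a wheel or a whirl, and all $3$-connected members of $\cM$ with $N$ as a minor are fan-extensions, then $\cM$ contains no critical matroid.
Hence every minor of such a member that has an $N$-minor is $3$-connected up to series and parallel sets.

\end{document}
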